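\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A Short Proof of Kolmogorov's Theorem\\ for Low-Dimensional Invariant Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\begin{document}
\maketitle

\begin{abstract}
An analytic integrable Hamiltonian system with $n$ degrees of freedom is
considered near an invariant torus with one resonance. By a theorem of
Plotnikov and Kuznetsov, if the Hamiltonian satisfies a saddle condition,
then every small analytic perturbation has a reducible weakly hyperbolic
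torus of dimension $n-1$. A short self-contained proof is given. The main
simplification is to subtract the squares of the modifying terms from the
action. This produces a function on the circle whose minimum points solve
the bifurcation equations, however degenerate the perturbation may be.
\end{abstract}

\tableofcontents

\section{Notation}\label{s:not}

Put $d=n-1\ge1$ and $\T=\R/2\pi\mathbb Z$. The phase variables are
$(\xi,\eta,\zeta)\in\T^d\times\R^d\times\R^2$, also written $(x,y,z)$.
The Hamiltonian vector field and the Poisson bracket are
\[
X_F=(F_\eta,-F_\xi,F_{\zeta_2},-F_{\zeta_1}),\qquad \{g,F\}=g'X_F,
\]
where a prime denotes the Jacobian in the phase variables. We write
$\ov f$ for the mean value of $f$ over $\xi\in\T^d$, and
\[
f^*=f-\ov f,\qquad \partial=\omega\cdot\nabla_\xi .
\]
The number $\varrho>0$ and the vector $\omega$ are those of Conditions
{\bf H.1} and {\bf H.2} below. Constants $C$, and those implied by
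$O(\cdot)$, depend only on $H_0$ and on the constants in these conditions.

\paragraph{Function spaces.}
Our functions depend on two parameters $(\alpha,k)\in\T\times[0,1]$.
Let $\B$ be the space of real $C^2$ functions of the parameters, with norm
\[
|a|_\B=\sum_{i+j\le2}\frac{\sup|\partial_\alpha^i\partial_k^ja|}{i!\,j!}.
\]
By the Leibniz rule it is a Banach algebra. For $\varrho/8\le r\le\varrho$
let $\A_r$ be the Banach algebra of series
\[
f=\sum_{s\in\mathbb Z^d,\ \gamma\in\mathbb Z_+^{d+2}}
f_{s\gamma}\,e^{is\cdot\xi}(\eta,\zeta)^\gamma,\qquad
\|f\|_r=\sum|f_{s\gamma}|_\B\,e^{r|s|}r^{|\gamma|}<\infty ,
\]
which are real for real arguments and have coefficients in $\B+i\B$. Here
$|s|=\sum|s_j|$. The norm of a vector is the sum of the norms of its
components. The norm $\|f\|_r$ controls $f$ and two of its derivatives in
$(\alpha,k)$ on the domain
\[
\D_r=\{|\mathrm{Im}\,\xi_j|<r,\ |\eta_j|<r,\ |\zeta_j|<r\}.
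\]
Termwise differentiation gives, for every phase variable $p$,
\begin{equation}\label{cauchy}
\|f_p\|_{r-\delta}\le\delta^{-1}\|f\|_r .
\end{equation}

\paragraph{Weights.}
Assign the weights $0$, $2$, $1$ to $\xi$, $\eta$, $\zeta$ respectively.
The bracket of terms of weights $i$ and $j$ has weight $i+j-2$. We denote
by $[f]$ the sum of the terms of $f$ of weight at most $2$, so that
$\|[f]\|_r\le\|f\|_r$. The polynomials in $(\eta,\zeta)$ of weight at most
$2$ form a space $\mathcal P$ of dimension $d+6$, with basis
\[
1,\quad \zeta_1,\quad\zeta_2,\quad\zeta_1^2,\quad\zeta_1\zeta_2,\quad
\zeta_2^2,\quad\eta_1,\dots,\eta_d .
\]

\section{Problem formulation. Results}\label{s:res}

\paragraph{Invariant tori.}
Kolmogorov's theorem \cite{Kol} preserves the Diophantine tori of a
nondegenerate integrable system under small perturbations. If the
frequencies of a torus satisfy exactly one resonance relation, the torus is
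a union of tori of dimension $n-1$, and in general most of these are
destroyed. The question is whether one of them survives \emph{every} small
perturbation.

For generic perturbations the survival of lower-dimensional tori goes back
to Treshchev \cite{Tre}. Cheng \cite{Che} treated arbitrary perturbations of
convex Hamiltonians. For Hamiltonians of saddle type the result was announced
by Plotnikov and Kuznetsov in \cite{PK11} and proved in \cite{PK}. Corsi,
Feola and Gentile \cite{CFG} obtained a torus by resummation of tree
expansions, for a particular quadratic Hamiltonian with perturbations
depending only on the angles, under the Bryuno condition. Trujillo
\cite{Tru} considers any number of resonances, using a KAM scheme whose
normal form is exact only on a parameter set that changes with the step.
His main theorems assert the existence of the torus, without the normal
form \eqref{nf} below.

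We work in coordinates adapted to the resonance, as in \cite{PK}. Thus
$(x,z_1)\in\T^d\times\T$ are the angles, $(y,z_2)\in\R^d\times\R$ are the
actions, and
\begin{equation}\label{sys}
\dot x=H_y,\quad\dot y=-H_x,\quad\dot z_1=H_{z_2},\quad\dot z_2=-H_{z_1},
\end{equation}
where $H=H_0(y,z_2)+\eps H_1(x,y,z)$. The following conditions are imposed.
\begin{itemize}
\item[{\bf H.1}] The functions $H_0$ and $H_1$ are real analytic and
$2\pi$-periodic in the angles. They are holomorphic and bounded by a constant
$c$ in the domain
$|\mathrm{Im}\,x_j|,\,|\mathrm{Im}\,z_1|,\,|y_j|,\,|z_2|<3\varrho$.
\item[{\bf H.2}] We have $\nabla_yH_0(0)=\omega$, $\partial_{z_2}H_0(0)=0$,
$\partial^2_{z_2}H_0(0)=1$, and there are $c_0,\tau>0$ such that
$|\omega\cdot s|\ge c_0|s|^{-\tau}$ for all $s\in\mathbb Z^d\setminus\{0\}$.
\end{itemize}
Set
\[
S_0=\partial_y^2H_0(0),\qquad t_0=\nabla_y\partial_{z_2}H_0(0),\qquad
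K_0=S_0-t_0\otimes t_0 .
\]

\begin{definition}\label{def}
System \eqref{sys} has a weakly hyperbolic invariant torus with frequency
vector $\omega$ if there is a real analytic canonical transformation
$\vartheta$ of the form
\begin{equation}\label{form}
\begin{gathered}
x=\xi+u(\xi),\qquad z=w(\xi)+W(\xi)\zeta,\\
y=v(\xi)+V(\xi)\eta+\Lambda(\xi)\zeta+\Gamma(\xi)(\zeta,\zeta),
\end{gathered}
\end{equation}
with $2\pi$-periodic coefficients, such that for some constants $e\in\R$
and $k\ge0$
\begin{equation}\label{nf}
H\circ\vartheta=e+\omega\cdot\eta+\tfrac12(\zeta_2^2-k\zeta_1^2)
+O(|\eta|^2+|\eta||\zeta|+|\zeta|^3).
\end{equation}
The torus is the image of $\{\eta=0,\ \zeta=0\}$.
\end{definition}

\begin{theorem}[Plotnikov and Kuznetsov]\label{main}
Assume {\bf H.1} and {\bf H.2}, and let $K_0$ be negative definite. Then
there is $\eps_0>0$ such that for $|\eps|\le\eps_0$ system \eqref{sys} has
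a weakly hyperbolic invariant torus of dimension $n-1$ with frequency vector
$\omega$. Moreover, $k=O(\eps)$, and the torus is $O(\eps)$-close to one of
the tori $\{y=0,\ z=(\alpha,0)\}$.
\end{theorem}

A shift of $\xi$ gives the normalization $\ov u=0$ used in \cite{PK}. The
further normalization $\ov{w_2}=0$ is mentioned in the definition there, but
is not imposed in the proof. It cannot be required in general: for
$H=\omega\cdot y-|y|^2/2+z_2^2/2+\eps z_2$ one has $\ov{w_2}=-\eps$.

\paragraph{Contents of the paper.}
The framework is taken from \cite{PK}. It consists of the transformations
\eqref{form}, two modifying terms $m,M$ in the sense of Moser \cite{Mos}
depending on $(\alpha,k)$, Percival's action $\Psi$ \cite{Per}, and the
expression of $\Psi_{\alpha\alpha}$ through a Jacobi field. No result of
\cite{PK} is used.

In Sections \ref{s:can}--\ref{s:sol} we solve the modified problem by
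Kolmogorov's iteration, written with Lie series as in \cite{BGGS}; see also
\cite{Fej} for Herman's use of modifying terms. The grading by weights makes
the linear problem triangular, and the choice of $\B$ as the algebra of
coefficients gives the dependence on the parameters at no extra cost. This
replaces the structure theorems, the approximate inverse and the
Nash--Moser theorem in \cite{PK}.

In Sections \ref{s:jac} and \ref{s:act} we solve the equations $m=M=0$.
The new idea is to use the function
\[
G=\Psi-\tfrac12(m^2+M^2),
\]
restricted to a curve on which $kM=0$ and $M\le0$. In \cite{PK} the action
$\Psi$ itself is minimized over the whole cylinder $\T\times[0,1]$. That
requires a lower bound for a quadratic form in a negative Sobolev norm,
analyticity in $k$, an estimate of the third derivative of $\Psi$, and a
separate treatment of degenerate cases. For $G$, one upper bound on the
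second derivative is enough, because the subtracted term absorbs the errors
of unknown sign.

\section{Canonical transformations}\label{s:can}

A map has the form \eqref{form} exactly when its components $x$, $z$, $y$
are polynomials in $(\eta,\zeta)$ of weights at most $0$, $1$, $2$
respectively. Let $\mathcal G$ be the class of canonical maps of this form.
It is closed under composition. By a \emph{generator} we mean a function
\[
F=\nu\cdot\xi+f,\qquad \nu\in\B^d,\quad f=[f].
\]
Its vector field $X_F$ is periodic in $\xi$.

\begin{lemma}\label{lie}
Let $F$ be a generator with $t:=3\delta^{-1}\|X_F\|_r\le1/2$. Then the
time-one map $\phi$ of $X_F$ belongs to $\mathcal G$, maps $\D_{r-\delta}$
into $\D_r$, and satisfies $\|\phi-\id\|_{r-\delta}\le t\delta$. For
$g\in\A_r$,
\[
\|g\circ\phi-g\|_{r-\delta}\le2t\|g\|_r,\qquad
\|g\circ\phi-g-\{g,F\}\|_{r-\delta}\le2t^2\|g\|_r .
\]
\end{lemma}

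\begin{proof}
Since $\|X_F\|_r\le\delta/6$, trajectories starting in $\D_{r-\delta}$
stay in $\D_r$ for complex times of modulus at most $2$. With
$\mathcal L=\{\cdot,F\}$, Taylor's formula in time gives
\[
g\circ\phi=\sum_{j\ge0}\frac{\mathcal L^jg}{j!},\qquad
\phi-\id=\sum_{j\ge1}\frac{\mathcal L^{j-1}X_F}{j!}.
\]
Applying \eqref{cauchy} $j$ times with the step $\delta/j$, we get
\[
\|\mathcal L^jg\|_{r-\delta}\le(j\delta^{-1}\|X_F\|_r)^j\|g\|_r
\le j!\,t^j\|g\|_r .
\]
Summation yields the three estimates. The map $\phi$ is canonical because
$X_F$ is locally Hamiltonian. It has the form \eqref{form} because
$\mathcal L$ does not raise weights.
\end{proof}

\section{The modified problem and the bifurcation equations}\label{s:mod}

Put
\[
N=\omega\cdot\eta+\tfrac12(\zeta_2^2-k\zeta_1^2),\qquad
Z^0=H_0(\eta,\zeta_2)-H_0(0)-\omega\cdot\eta-\tfrac12\zeta_2^2 .
\]
By {\bf H.2} we have $[Z^0]=0$. Regard $z_1$ as a real variable and
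introduce the modified Hamiltonian
\[
H_m=H+m(z_1-\alpha)+\tfrac12M(z_1-\alpha)^2 .
\]
The modified problem is to find, for given $(\alpha,k)$, numbers $m$ and
$M$ for which $H_m$ can be put in the normal form \eqref{nf}.

\begin{theorem}\label{kam}
Assume {\bf H.1}, {\bf H.2} and $\det K_0\ne0$. For all sufficiently small
$\eps$ there are $e,m,M\in\B$, $Z\in\A_{\varrho/2}$ and
$\Phi\in\mathcal G$ such that the map $\vartheta=\Phi+(0,0,\alpha,0)$
satisfies
\begin{equation}\label{conj}
H_m\circ\vartheta=e+N+Z,\qquad[Z]=0,
\end{equation}
and
\begin{equation}\label{small}
|m|_\B+|M+k|_\B+\|\Phi-\id\|_{\varrho/2}+\|Z-Z^0\|_{\varrho/2}
\le C|\eps| .
\end{equation}
\end{theorem}

The proof is given in Section \ref{s:sol}. By \eqref{small}, the function
$u$ is $C^1$-small and the matrices $V$, $W$ are close to the identity, so
$\vartheta$ is a diffeomorphism. The condition $[Z]=0$ says that $Z$ has
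the order of the remainder in \eqref{nf}. Theorem \ref{main} is therefore
reduced to finding a solution of the bifurcation equations
\begin{equation}\label{bif}
m(\alpha,k)=M(\alpha,k)=0 .
\end{equation}
At such a point $k=M+k=O(\eps)$, and the closeness assertion of
Theorem \ref{main} also follows from \eqref{small}.

\section{Linear problem}\label{s:lin}

We begin with the equation with constant coefficients.

\begin{lemma}\label{const}
Let $g=[g]\in\A_r$ and $\ov g=0$. The equation $\{N,f\}=g$ has a unique
solution with $f=[f]$ and $\ov f=0$. The solution operator preserves
weights, and
\[
\|f\|_{r-\delta}\le C\delta^{-\sigma_0}\|g\|_r ,
\]
where $\sigma_0$ depends only on $d$ and $\tau$.
\end{lemma}

\begin{proof}
We have $\{N,f\}=-(\partial+A)f$, where
$A=\zeta_2\partial_{\zeta_1}+k\zeta_1\partial_{\zeta_2}$ preserves weights.
For $k>0$ the forms $\zeta_2\pm\sqrt k\,\zeta_1$ are eigenvectors of $A$.
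Hence the eigenvalues of $A$ on $\mathcal P$ are $0$, $\pm\sqrt k$,
$\pm2\sqrt k$, and by continuity this also holds for $k=0$. They are real,
so
\[
|\det(i\omega\cdot s+A)|\ge|\omega\cdot s|^{d+6}\qquad(s\neq0).
\]
The entries of $A$ are affine in $k$. By Cramer's rule and {\bf H.2}, the
entries of $(i\omega\cdot s+A)^{-1}$ and their first two derivatives in $k$
are bounded by $C|s|^{\sigma_0}$. Solve the equation for each Fourier mode
and use $|s|^{\sigma_0}e^{-\delta|s|}\le C\delta^{-\sigma_0}$.
\end{proof}

For $b=(b_0,b_1,b_2)\in\B^3$ put $\ell_b(q)=b_0+b_1q+\frac12b_2q^2$.

\begin{lemma}\label{lin}
Let $\det K_0\neq0$. There are constants $\theta\in(0,1]$ and $\sigma>0$
with the following property. Let $\varrho/2\le r\le\varrho$, and let
$Z,q,R\in\A_r$ satisfy
\[
[Z]=0,\qquad[R]=R,\qquad\|Z-Z^0\|_r+\|q-\zeta_1\|_r\le\theta .
\]
Then there are a generator $F$ and $b\in\B^3$ such that
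\begin{equation}\label{hom}
[\{N+Z,F\}+\ell_b(q)]+R=0
\end{equation}
and, for $0<\delta\le\varrho/8$,
\[
\|X_F\|_{r-\delta}+|b|_\B\le C\delta^{-\sigma}\|R\|_r .
\]
\end{lemma}

\begin{proof}
We look for $F=f+F_0$, where $f=[f]$, $\ov f=0$, and
\[
F_0=\nu\cdot\xi+a_1\zeta_1+\tfrac12a_2\zeta_1^2+a_3\zeta_1\zeta_2 .
\]
Collect the remaining unknowns in the vector $U=(\nu,a,b)\in\B^{d+6}$ and
set
\[
BU=[\{N+Z,F_0\}+\ell_b(q)].
\]
Equation \eqref{hom} becomes
\begin{equation}\label{hom2}
\{N,f\}+[\{Z,f\}]+BU+R=0 .
\end{equation}

{\bf Step 1. The operator $B$.}
Let $B^0$ be the operator $B$ for $Z=Z^0$ and $q=\zeta_1$. For any $h$,
\[
\{h,F_0\}=-\nu\cdot h_\eta-(a_1+a_2\zeta_1+a_3\zeta_2)h_{\zeta_2}
+a_3\zeta_1h_{\zeta_1}.
\]
Thus $BU$ involves no derivatives in $\xi$ and only finitely many Taylor
coefficients of $Z$ in $(\eta,\zeta)$. Consequently
\[
\|BU\|_r\le C|U|_\B,\qquad\|(B-B^0)U\|_r\le C\theta|U|_\B .
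\]
The same formula gives
\begin{align*}
B^0U={}&-(S_0\nu+a_1t_0)\cdot\eta-(t_0\cdot\nu+a_1)\zeta_2
-a_2\zeta_1\zeta_2-(a_3+l(\nu,a_1))\zeta_2^2\\
&+(b_0-\omega\cdot\nu)+b_1\zeta_1+(\tfrac12b_2-ka_3)\zeta_1^2 ,
\end{align*}
where $l$ is a linear form determined by the third derivatives of $H_0$.
The coefficients of $\eta$ and $\zeta_2$ determine $(\nu,a_1)$, since the
determinant of this system is $\det K_0$. The other coefficients then
determine $a_2$, $a_3$ and $b$ in turn. So $B^0$ is an isomorphism of
$\B^{d+6}$ onto the space of elements of $\mathcal P$ with coefficients
in $\B$.

{\bf Step 2. The oscillating part.}
For $g=[g]$ consider the equation
\[
\{N,f\}+[\{Z,f\}]^*+g^*=0 .
\]
The bracket with $Z$ raises weights by at least one. Hence Lemma
\ref{const} determines the parts of $f$ of weights $0$, $1$, $2$ one after
another. Together with \eqref{cauchy}, this gives a linear solution operator
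$f=\mathcal Sg$ with
\begin{equation}\label{S}
\|\mathcal Sg\|_{r-\delta}\le C\delta^{-3\sigma_0-2}\|g\|_r .
\end{equation}
The choice $f=\mathcal S(BU+R)$ solves the oscillating part of
\eqref{hom2}.

{\bf Step 3. The mean value.}
Since $N$ and $Z^0$ do not depend on $\xi$ and $\ov f=0$, their brackets
with $f$ have zero mean. The mean value of \eqref{hom2} is therefore
\[
B^0U+\ov{(B-B^0)U}+\ov{[\{Z-Z^0,\mathcal SBU\}]}
=-\ov R-\ov{[\{Z-Z^0,\mathcal SR\}]}.
\]
Use \eqref{S} and \eqref{cauchy} with the fixed step $\varrho/8$. In
$\A_{\varrho/4}$ the second and third terms on the left are bounded by
$C\theta|U|_\B$, and the right side is bounded by $C\|R\|_r$. For small
$\theta$ the Neumann series gives a solution with $|U|_\B\le C\|R\|_r$.
The estimate of $X_F$, with $\sigma=3\sigma_0+3$, now follows from
\eqref{S} and \eqref{cauchy}.
\end{proof}

\section{Solvability of the modified problem}\label{s:sol}

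\begin{proof}[Proof of Theorem \ref{kam}]
Put
\[
h_0=N+Z^0+\eps H_1(\xi,\eta,\alpha+\zeta_1,\zeta_2).
\]
By {\bf H.1} and Cauchy's inequalities, the Fourier--Taylor coefficients of
$H_0(\eta,\zeta_2)$ and $H_1(\xi,\eta,\alpha+\zeta_1,\zeta_2)$ have
$\B$-norms at most $Ce^{-2\varrho|s|}(2\varrho)^{-|\gamma|}$. Hence
$h_0\in\A_\varrho$ and $\|h_0-N-Z^0\|_\varrho\le C|\eps|$.

Let $r_j=(1+2^{-j})\varrho/2$ and $\delta_j=2^{-j-3}\varrho$, so that
$r_{j+1}=r_j-2\delta_j$. Starting with $\Phi_0=\id$ and $b^{(0)}=0$, we
construct maps $\Phi_j\in\mathcal G$ from $\D_{r_j}$ to $\D_\varrho$ and
vectors $b^{(j)}\in\B^3$. Write
\begin{equation}\label{hj}
h_j=(h_0+\ell_{b^{(j)}}(\zeta_1))\circ\Phi_j=N+R_j+Z_j,\qquad
q_j=\zeta_1\circ\Phi_j,
\end{equation}
where $R_j=[h_j]-N$, and set
\[
E_j=\|R_j\|_{r_j},\qquad
\theta_j=\|h_j-N-Z^0\|_{r_j}+\|\Phi_j-\id\|_{r_j}+|b^{(j)}|_\B .
\]
Then $E_0\le\theta_0\le C|\eps|$.

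{\bf Step 1. One iteration.}
Suppose that $\theta_j\le\theta$ and $L^{j+1}E_j\le1$, where $L\ge2$ is a
large constant independent of $j$ and $\eps$. Lemma \ref{lin}, applied to
$Z_j,q_j,R_j$, gives $F$ and $b$ with
\[
\|X_F\|_{r_j-\delta_j}+|b|_\B\le C\delta_j^{-\sigma}E_j .
\]
For large $L$ we have $|b|_\B\le1$, and Lemma \ref{lie} applies with
$r=r_j-\delta_j$, $\delta=\delta_j$ and
$t\le C\delta_j^{-\sigma-1}E_j\le1/2$. Define
\[
\Phi_{j+1}=\Phi_j\circ\phi,\qquad b^{(j+1)}=b^{(j)}+b .
\]
Then $h_{j+1}=\hat h\circ\phi$, where $\hat h=h_j+\ell_b(q_j)$. By
\eqref{hom},
\[
R_{j+1}=[\{R_j+\ell_b(q_j),F\}]
+[\hat h\circ\phi-\hat h-\{\hat h,F\}].
\]
By \eqref{cauchy} and Lemma \ref{lie}, both terms are bounded in
$\A_{r_{j+1}}$ by $C\delta_j^{-2\sigma-2}E_j^2$. Lemma \ref{lie}, applied
to $\hat h$ and to the components of $\Phi_j-\id$, also bounds the
increments of $h_j$ and $\Phi_j$ by $C\delta_j^{-\sigma-1}E_j$. Thus, for
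large $L$,
\begin{gather}
E_{j+1}\le L^{j+1}E_j^2,\label{quad}\\
\|h_{j+1}-h_j\|_{r_{j+1}}+\|\Phi_{j+1}-\Phi_j\|_{r_{j+1}}
+|b^{(j+1)}-b^{(j)}|_\B\le L^{j+1}E_j .\label{incr}
\end{gather}

{\bf Step 2. Convergence.}
Put $\tilde E_j=L^{j+2}E_j$. Then \eqref{quad} and \eqref{incr} give
$\tilde E_{j+1}\le\tilde E_j^2$ and
$\theta_{j+1}\le\theta_j+\tilde E_j$. Take $\eps$ so small that
$\tilde E_0\le1/2$ and $\theta_0+2\tilde E_0\le\theta$. By induction,
Step 1 applies for every $j$, and
\[
\tilde E_j\le2^{-j}\tilde E_0,\qquad
\theta_j\le\theta_0+2\tilde E_0\le C|\eps| .
\]
By \eqref{incr}, $h_j$ and $\Phi_j-\id$ converge in $\A_{\varrho/2}$, and
$b^{(j)}$ converges in $\B^3$. Denote the limits by $h$, $\Phi-\id$ and
$b$. Then $\Phi\in\mathcal G$, and $h=N+Z$ with $[Z]=0$ because $E_j\to0$.
Passing to the limit in \eqref{hj} gives \eqref{conj} with
\[
e=H_0(0)-b_0,\qquad m=b_1,\qquad M=b_2-k .
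\]
The bound on $\theta_j$ gives \eqref{small}.
\end{proof}

\section{Jacobi vector field. Quadratic form}\label{s:jac}

From now on $K_0$ is negative definite, and $\vartheta,m,M,Z$ are given by
Theorem \ref{kam}. Let
\[
\mathcal T(\xi)=\vartheta(\xi,0,0)=(\xi+u,v,w),\qquad\psi=w_1-\alpha .
\]
By \eqref{conj}, the torus $\mathcal T$ satisfies
\begin{equation}\label{inv}
\partial\mathcal T=X_{H_m}(\mathcal T).
\end{equation}
The terms of $Z$ of degree at most two in $(\eta,\zeta)$ have the form
\[
\tfrac12S(\xi)\eta\cdot\eta+(\zeta_1t_1(\xi)+\zeta_2t_2(\xi))\cdot\eta ,
\]
with a symmetric matrix $S$. By \eqref{small},
\begin{equation}\label{coef}
\psi,\quad W-I,\quad S-S_0,\quad t_1,\quad t_2-t_0\quad
\text{are }O(\eps)\text{ in }\A_{\varrho/2}.
\end{equation}
The derivative in $\alpha$ of the modifying force $m+M(z_1-\alpha)$, taken
at fixed $z_1$ and evaluated on the torus, is
\[
D=m_\alpha-M+M_\alpha\psi .
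\]
The following lemma is the only place where the sign of $K_0$ is used.

\begin{lemma}\label{Q}
For $k=0$ and sufficiently small $\eps$, the quantity
$Q=\ov{D\,\partial_\alpha w_1}$ satisfies
\[
Q\le C|\eps|\,(m_\alpha^2+M_\alpha^2+M^2).
\]
\end{lemma}

\begin{proof}
{\bf Step 1. Equations for the Jacobi field.}
Differentiation of \eqref{inv} gives
\[
\partial\mathcal T_\alpha=X_{H_m}'(\mathcal T)\mathcal T_\alpha+DX_{z_1}.
\]
Write $\mathcal T_\alpha=\vartheta'(\xi,0,0)Y$ with
$Y=(\chi,\mu,\lambda_1,\lambda_2)$. Since $\vartheta$ is canonical, it
transforms this equation into
\[
\partial Y=X'_{N+Z}(\xi,0,0)Y+DX_{z_1\circ\vartheta}(\xi,0,0).
\]
Here $z_1\circ\vartheta=\alpha+\psi+W_{11}\zeta_1+W_{12}\zeta_2$. For
$k=0$ we obtain
\begin{subequations}
\begin{align}
\partial\chi&=S\mu+\lambda_1t_1+\lambda_2t_2,\label{ja}\\
\partial\mu&=-D\nabla\psi,\label{jb}\\
\partial\lambda_1&=\lambda_2+t_2\cdot\mu+DW_{12},\label{jc}\\
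\partial\lambda_2&=-t_1\cdot\mu-DW_{11}.\label{jd}
\end{align}
\end{subequations}
Also
$\partial_\alpha w_1=\nabla\psi\cdot\chi+W_{11}\lambda_1+W_{12}\lambda_2$.
Using \eqref{jb}, \eqref{ja}, \eqref{jd} and integrating by parts, we find
\begin{align*}
\ov{D\nabla\psi\cdot\chi}&=\ov{\mu\cdot\partial\chi}
=\ov{\mu\cdot(S\mu+\lambda_1t_1+\lambda_2t_2)},\\
\ov{DW_{11}\lambda_1}&=\ov{\lambda_2\,\partial\lambda_1}
-\ov{\lambda_1\,t_1\cdot\mu}.
\end{align*}
The terms with $t_1$ cancel in the sum, and therefore
\begin{equation}\label{Qid}
Q=\ov{\mu\cdot(S\mu+\lambda_2t_2)}
+\ov{\lambda_2(\partial\lambda_1+DW_{12})}.
\end{equation}

{\bf Step 2. Estimates.}
Fix $\alpha$, so that all functions depend on $\xi$ alone. For such
functions $\{N,f\}=-\partial f$, and Lemma \ref{const} bounds $f^*$ in terms
of $\partial f$ on a smaller strip. Put
\[
\Delta=|m_\alpha-M|+|M_\alpha|+|\ov\mu| .
\]
By \eqref{coef}, $D=O(\Delta)$ and $D^*=M_\alpha\psi^*=O(\eps\Delta)$ in
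the norm $\|\cdot\|_{\varrho/2}$. Equation \eqref{jb} gives
\[
\|\mu^*\|_{\varrho/3}\le C|\eps|\Delta .
\]
The right side of \eqref{jd} has zero mean. Hence it equals
$-D^*-(t_1\cdot\mu+D(W_{11}-1))^*$, which is $O(\eps\Delta)$, and so
\[
\|\lambda_2^*\|_{\varrho/4}\le C|\eps|\Delta .
\]
Equation \eqref{jc} now reads
$\partial\lambda_1=\ov{\lambda_2}+t_0\cdot\ov\mu+O(\eps\Delta)$, and its
left side has zero mean. We conclude that, uniformly on $\T^d$,
\[
\mu=\ov\mu+O(\eps\Delta),\qquad
\lambda_2=-t_0\cdot\ov\mu+O(\eps\Delta),\qquad
\partial\lambda_1=O(\eps\Delta).
\]
Substitution into \eqref{Qid} yields
\[
Q=K_0\ov\mu\cdot\ov\mu+O(\eps\Delta^2).
\]
We have $\Delta^2\le4(m_\alpha^2+M_\alpha^2+M^2+|\ov\mu|^2)$. Since $K_0$
is negative definite, the first term of $Q$ absorbs the error
$O(\eps)|\ov\mu|^2$ when $\eps$ is small.
\end{proof}

\section{Action functional. Proof of Theorem \ref{main}}\label{s:act}

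Evaluate the action of the \emph{unmodified} Hamiltonian on the torus
$\mathcal T$, and define
\[
\Psi=\ov{v\cdot(\omega+\partial u)+w_2\,\partial w_1-H(\mathcal T)},
\qquad G=\Psi-\tfrac12(m^2+M^2).
\]
Since $H$ is periodic in $z_1$, both are $C^2$ functions on
$\T\times[0,1]$.

\begin{lemma}\label{G}
For sufficiently small $\eps$,
\begin{gather}
|G_\alpha-m|\le C|\eps|(|m|+|M|),\qquad|G_k|\le C(|m|+|M|),\label{G1}\\
G_{\alpha\alpha}\le M+C|\eps|(|m|+|M|)\qquad\text{for }k=0.\label{G2}
\end{gather}
\end{lemma}

\begin{proof}
Let $p$ be either of the parameters. Integration by parts gives
\begin{align*}
\Psi_p={}&\ov{(\omega+\partial u-H_y)\cdot\partial_pv}
-\ov{(\partial v+H_x)\cdot\partial_pu}\\
&+\ov{(\partial w_1-H_{z_2})\,\partial_pw_2}
-\ov{(\partial w_2+H_{z_1})\,\partial_pw_1}.
\end{align*}
By \eqref{inv}, the first three terms vanish and
$\partial w_2+H_{z_1}=-m-M\psi$. Hence
\begin{equation}\label{dPsi}
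\Psi_p=\ov{(m+M\psi)\,\partial_pw_1}.
\end{equation}
Recall that $w_1=\alpha+\psi$, and that $\psi$, $m$, $M+k$ are $O(\eps)$
together with two derivatives in the parameters. This gives \eqref{G1}.

Next, $\partial_\alpha(m+M\psi)=D+M\partial_\alpha w_1$. Differentiating
\eqref{dPsi} we get
\[
\Psi_{\alpha\alpha}=Q+M\,\ov{(1+\psi_\alpha)^2}
+\ov{(m+M\psi)\psi_{\alpha\alpha}}=Q+M+O(\eps)(|m|+|M|).
\]
Since $mm_{\alpha\alpha}+MM_{\alpha\alpha}=O(\eps)(|m|+|M|)$, it follows
that
\[
G_{\alpha\alpha}=M+(Q-m_\alpha^2-M_\alpha^2)+O(\eps)(|m|+|M|).
\]
For $k=0$ and small $\eps$ we have $|M|\le1$, and Lemma \ref{Q} gives
$Q-m_\alpha^2-M_\alpha^2\le C|\eps||M|$. This proves \eqref{G2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have to solve \eqref{bif}. By \eqref{small}, for small $\eps$ the map
\[
k\mapsto\max\{0,\,k+M(\alpha,k)\}
\]
sends $[0,1]$ into itself and is Lipschitz in $k$ and in $\alpha$ with
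constant $C|\eps|\le1/2$. Its unique fixed point $\kappa(\alpha)$ is
therefore a Lipschitz function on $\T$ with constant $O(\eps)$. The fixed
point equation shows that
\begin{equation}\label{alt}
\text{either}\quad M(\alpha,\kappa(\alpha))=0,\qquad\text{or}\quad
\kappa(\alpha)=0\ \text{ and }\ M(\alpha,0)<0 .
\end{equation}
Moreover, $\kappa(\alpha)=0$ whenever $M(\alpha,0)<0$.

Let $\alpha_0$ be a minimum point on $\T$ of the continuous function
\[
g(\alpha)=G(\alpha,\kappa(\alpha)).
\]
Below, $m$, $M$ and the derivatives of $G$ are evaluated at
$(\alpha_0,\kappa(\alpha_0))$. As $t\to0$ with either sign,
\[
0\le g(\alpha_0+t)-g(\alpha_0)\le G_\alpha t+C|\eps|\,|G_k|\,|t|+o(|t|).
\]
Thus $|G_\alpha|\le C|\eps||G_k|$, and \eqref{G1} gives
$|m|\le C|\eps|(|m|+|M|)$. For small $\eps$ this implies
\begin{equation}\label{mM}
|m|\le|M| .
\end{equation}

Suppose that $M\ne0$. By \eqref{alt}, $\kappa(\alpha_0)=0$ and
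$M(\alpha_0,0)<0$. Then $M(\alpha,0)<0$ for $\alpha$ near $\alpha_0$, so
$g(\alpha)=G(\alpha,0)$ there. By \eqref{G2} and \eqref{mM},
\[
g''(\alpha_0)\le M+C|\eps||M|<0 ,
\]
which is impossible at a minimum. Hence $M=0$, and $m=0$ by \eqref{mM}.
The point $(\alpha_0,\kappa(\alpha_0))$ solves \eqref{bif}, and the theorem
is proved.
\end{proof}

\end{document}
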